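\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,stmaryrd}
\title{A note on minimizers of the relaxed energy with non-trivial minimal connection, without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{cor}[trm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\M}[1]{\mathcal{#1}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cur}[1]{\left\llbracket{#1}\right\rrbracket}
\newcommand{\res}{\mathbin{\llcorner}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Martinazzi proved that, for $n\ge2$ and small $\alpha$, the graph of $\alpha(x+iy)^n$ together with a vertical part over the $z$-axis minimizes the relaxed Dirichlet energy in the unit ball among $n$-axially symmetric Cartesian currents. We prove that it is the unique minimizer among \emph{all} Cartesian currents, and that the threshold for $\alpha$ is $\big(\frac12\sqrt{2+\sqrt5}+o(1)\big)^n$ as $n\to\infty$. More generally, we give a necessary and sufficient condition for a smooth harmonic map with a vertical part over a line to be locally minimizing.

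We then show that non-trivial minimal connections also occur for smooth boundary data. Every smooth bounded non-convex domain of $\R^3$ with connected boundary carries smooth data of degree zero for which every minimizer of the relaxed energy has a minimal connection of positive length. For such data the Dirichlet energy does not attain its infimum among continuous maps.
\end{abstract}

\section{Introduction}

\subsection*{The relaxed energy}

Let $\Omega\subset\R^3$ be a smooth bounded domain with connected boundary, let $g:\de\Omega\to S^2$ be smooth of degree zero, and let $H^1_g$ be the set of maps in $H^1(\Omega,S^2)$ with trace $g$. We write $\omega$ for the area form of $S^2$ and set
$$E(u,A):=\frac12\int_A|\nabla u|^2,\qquad \D(u):=\big(u\cdot u_y\times u_z,\ u\cdot u_z\times u_x,\ u\cdot u_x\times u_y\big).$$
The relaxed energy of Bethuel, Brezis and Coron \cite{bbc} is $F(u):=E(u,\Omega)+4\pi\Sigma(u)$, where
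\begin{equation}\label{Sigma}
4\pi\Sigma(u):=\sup_{\|\nabla\zeta\|_\infty\le1}\bigg\{\int_\Omega\D(u)\cdot\nabla\zeta-\int_{\de\Omega}\zeta\, g^*\omega\bigg\}.
\end{equation}
Thus $\Sigma(u)$ is the length of a minimal connection of the singularities of $u$. We use the following facts from \cite{bbc}. The minimum of $F$ on $H^1_g$ is attained and equals the infimum of $E$ on $H^1_g\cap C^0(\overline\Omega)$. Minimizers of $F$ are weakly harmonic. Finally, $\Sigma(u)=0$ if and only if $u$ is a strong limit of smooth maps of $H^1_g$, as is the case when $u\in C^0(\overline\Omega)$.

In the local formulation of Giaquinta, Modica and Sou\v cek \cite{gms}, a Cartesian current is a current without boundary of the form $T=\M G(u)+L\times\cur{S^2}$. Here $\M G(u)$ is the graph of an $H^1$ map into $S^2$ and $L$ is an integer multiplicity rectifiable $1$-current. In particular
\begin{equation}\label{closed}
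\mathrm{div}\,(\D(u)+4\pi L)=0 .
\end{equation}
Its energy is $\M D(T,A):=E(u,A)+4\pi\mass(L\res A)$. A \emph{competitor} for $T_0$ in a ball $B$ is a Cartesian current equal to $T_0$ outside $\overline B\times S^2$. We call $T_0$ a \emph{minimizer in $B$} if $\M D(T_0,\overline B)\le\M D(T,\overline B)$ for every competitor $T$. It is the \emph{unique} minimizer if the inequality is strict for $T\ne T_0$.

\subsection*{Earlier results}

The regularity of minimizers is a long-standing question. Problems 4.2--4.4 in the list of Brezis \cite{brezis} ask whether $E$ attains its infimum among continuous maps, whether minimizers of $F$ are continuous, and whether they satisfy $\Sigma=0$. In general one knows that the singular set has dimension at most one \cite{gms}. It is finite if the coefficient $4\pi$ in $F$ is lowered \cite{bb}.

Much more is known under axial symmetry. Hardt, Lin and Poon \cite{hlp} proved that a non-constant axially symmetric minimizer has no vertical part $L$ and only isolated singularities. Martinazzi \cite{mar} found that the first assertion fails for $n$-axial symmetry. Let $\ell$ be the upward oriented $z$-axis, $w=x+iy$, $r=|w|$, and let $\Pi$ be the stereographic projection with $\Pi(e_3)=0$. Put
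\begin{equation}\label{T0}
u_0:=\Pi^{-1}(\alpha w^n),\qquad T_0:=\M G(u_0)-n\cur{\ell}\times\cur{S^2}.
\end{equation}
His theorem states that for $n\ge2$ there is an unspecified $\alpha_0(n)\le\frac14$ such that, for $0\le\alpha\le\alpha_0(n)$, $T_0$ is the unique minimizer in $B_1$ \emph{among $n$-axially symmetric competitors}. Recently Dai, Wang and Wang \cite{dww} proved that minimizers in the $n$-axial class have finitely many singularities, answering a question in \cite{mr}.

These results do not decide whether a minimizer of the unrestricted problem, with non-constant $u$, can have a vertical part. The difficulty is that a competitor without symmetry may split the line into $n$ lines and move them to where $\nabla u_0\neq0$, and there dipoles do save energy.

\subsection*{Minimality without symmetry}

\begin{trm}\label{trm1}
Let $n\ge2$, let $T_0$ be as in \eqref{T0}, and set $\beta_*:=\frac12\sqrt{2+\sqrt5}=1.029\ldots$
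\begin{enumerate}
\item[(i)] If $0\le\alpha\le\frac1{18n}$, then $T_0$ is the unique minimizer in $B_1$ among all Cartesian currents. This remains true if the multiplicity $-n$ is replaced by any integer.
\item[(ii)] If $1<\beta<\beta_*$ and $n\ge n_0(\beta)$, then $T_0$ is the unique minimizer in $B_1$ for all $0\le\alpha\le\beta^n$.
\item[(iii)] If $\beta>\beta_*$ and $n\ge n_0(\beta)$, then $T_0$ is not a minimizer in $B_1$ for any $\alpha\ge\beta^n$.
\end{enumerate}
\end{trm}

So $\alpha$ need not be small at all when $n$ is large. We do not determine the exact threshold for fixed $n$.

Locally, the special form of $u_0$ plays no role.

\begin{trm}\label{trm2}
Let $u_0$ be a smooth harmonic map from an open set $A\subset\R^3$ into $S^2$, let $m\ge1$ be an integer, and let $T_0=\M G(u_0)+m\cur{\ell\cap A}\times\cur{S^2}$. Then every point of $\ell\cap A$ is the centre of a ball in which $T_0$ is a minimizer if and only if
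\begin{equation}\label{CR}
\de_yu_0=u_0\times\de_xu_0\qquad\text{on }\ell\cap A.
\end{equation}
In that case $T_0$ is the unique minimizer in such balls, with radii independent of $m$.
\end{trm}

If a minimizer has a smooth map $u$, then $u$ is harmonic and $L$ is a mass minimizing cycle, hence locally a segment with constant multiplicity. Theorem \ref{trm2} therefore describes all such minimizers locally. The necessity of \eqref{CR} is a version of the dipole construction of \cite{bc,hlp,riv}; the sufficiency is the new part.

\subsection*{Statements in terms of the $F$ energy}

As in \cite{mar}, let $\tilde u_0:=\Pi^{-1}\big(\alpha(|z|-1)^{2n}\,\overline w^{\,-n}\big)$ on the two cones $\{r<|z|-1\}$, and $\tilde u_0:=u_0$ elsewhere in $B_2$. For $\alpha>0$ this map has singularities of degree $\mp n$ at $(0,0,\pm1)$, and $\Sigma(\tilde u_0)=2n$.

\begin{cor}\label{cor}
If $\alpha>0$ and $n$ are as in Theorem \ref{trm1} (i) or (ii), then $\tilde u_0$ is the unique minimizer of $F$ among all maps of $H^1(B_2,S^2)$ that agree with it outside $B_1$.
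\end{cor}

In these examples the vertical part is imposed from outside the ball. It is natural to ask whether it can be created by the minimization itself. It can.

\begin{trm}\label{trm4}
Let $\Omega\subset\R^3$ be a smooth bounded domain with connected boundary which is not convex. There is $g\in C^\infty(\de\Omega,S^2)$ of degree zero such that every minimizer $u$ of $F$ in $H^1_g$ has $\Sigma(u)>0$. In particular no minimizer of $F$ is continuous on $\overline\Omega$, and $E$ does not attain its infimum on $H^1_g\cap C^0(\overline\Omega)$.
\end{trm}

Thus the three questions of \cite{brezis} recalled above have a negative answer on non-convex domains, with continuity understood up to the boundary. Such a domain can be arbitrarily $C^1$-close to a ball. We do not settle the case of the ball itself, and we do not claim that the singularities in Theorem \ref{trm4} lie in the interior.

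\subsection*{Some notation and formulas}

For $V\in\R^3$ and $\R^3$-valued maps $f,h$, set $\M B_V(f,h):=\sum\epsilon_{ijk}V_i\,\de_jf\times\de_kh$. This is symmetric in $f,h$, and
$$|\M B_V(f,h)|\le|V||\nabla f||\nabla h|,\qquad \M B_V(u,u)=2\,(V\cdot\D(u))\,u,\qquad|\D(u)|\le\tfrac12|\nabla u|^2$$
when $|u|=1$. As in \cite{bcl}, we bound energies from below by testing $\D(u)$ against gradients of $1$-Lipschitz functions.

We need two further known results. The first is the extension lemma of Hardt, Kinderlehrer and Lin \cite{hkl}.
\begin{itemize}
\item[(A)] If $A\subset\R^3$ is a bounded Lipschitz domain and $\phi\in H^1(A,\R^3)$ has $|\phi|=1$ on $\de A$, there is $u\in H^1(A,S^2)$ with the same trace and $E(u,A)\le CE(\phi,A)$, with $C$ universal.
\end{itemize}
By interpolation, for any constant $N$, a map $g\in H^1(\de\Omega,S^2)$ therefore has an $S^2$-valued extension with
\begin{equation}\label{ext}
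E(u,\Omega)\le C(\Omega)\|g-N\|_{L^2(\de\Omega)}\|g-N\|_{H^1(\de\Omega)}.
\end{equation}
The second is the rigidity estimate of Bernand-Mantel, Muratov and Simon \cite{bms}; see also \cite{top}.
\begin{itemize}
\item[(B)] If $f:\R^2\cup\{\infty\}\to S^2$ has finite energy and degree one, there is an orientation preserving M\"obius map $\phi$ with $\int|\nabla(f-\phi)|^2\le C\big(\frac12\int|\nabla f|^2-4\pi\big)$, with $C$ universal.
\end{itemize}
The letters $C$ and $c$ denote large and small positive constants.

\section{Proof of Theorem \ref{trm1}}

\subsection*{Some preliminary lemmas}

In this subsection $B$ is a ball centred at $0$ and $u_0$ is \emph{any} smooth harmonic map near $\overline B$. We let $T_0=\M G(u_0)+m\cur\ell\times\cur{S^2}$ with $m\in\mathbb Z$, and we fix $\varsigma\in\{\pm1\}$ with $\varsigma m=|m|$. Let $T$ be a competitor with map $u$, and let $L$ and $L_0$ be the vertical parts of $T$ and $T_0$ restricted to $\overline B$. Put $v:=u-u_0\in H^1_0(B)$, so that $u_0\cdot v=-\frac12|v|^2$. For $V\in\R^3$ define
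$$I(V):=\tfrac12|\nabla v|^2-\tfrac12u\cdot\M B_V(v,v)-v\cdot\M B_V(u_0,v)+\big(\tfrac32V\cdot\D(u_0)-\tfrac12|\nabla u_0|^2\big)|v|^2 .$$

\begin{lemma}\label{basic}
If $\xi$ is $1$-Lipschitz on $\overline B$ and $\xi=\varsigma z$ on $\ell\cap \overline B$, then
$$\M D(T,\overline B)-\M D(T_0,\overline B)\ge\int_BI(\nabla\xi).$$
Equality holds if $\xi$ is smooth and $L(d\xi)=\mass(L)$.
\end{lemma}

\begin{proof}
Testing $-\Delta u_0=|\nabla u_0|^2u_0$ with $v$ gives
$$E(u,B)-E(u_0,B)=\frac12\int_B\big(|\nabla v|^2-|\nabla u_0|^2|v|^2\big).$$
For any smooth $\xi$, with $\M B=\M B_{\nabla\xi}$,
$$\nabla\xi\cdot(\D(u)-\D(u_0))=\tfrac12u\cdot\M B(v,v)+v\cdot\M B(u_0,v)+u_0\cdot\M B(u_0,v)+\tfrac12v\cdot\M B(u_0,u_0).$$
After an integration by parts, the third term has the same integral as $v\cdot\M B(u_0,u_0)=-(\nabla\xi\cdot\D(u_0))|v|^2$. Applying \eqref{closed} to $T$ and $T_0$ we obtain
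$$\int_BI(\nabla\xi)=E(u,B)-E(u_0,B)+4\pi\big(L(d\xi)-L_0(d\xi)\big).$$
If $\xi$ is smooth and as in the statement, then $L(d\xi)\le\mass(L)$ and $L_0(d\xi)=\mass(L_0)$, which proves the lemma. In general, extend $\xi$ to a $1$-Lipschitz function on $\R^3$ and mollify it. The number $L_0(d\xi)$ depends only on the values of $\xi$ at the two poles, so we can pass to the limit.
\end{proof}

Put $b_\varsigma:=|\de_yu_0-\varsigma\,u_0\times\de_xu_0|$.

\begin{lemma}\label{point}
The following inequalities hold almost everywhere.
\begin{enumerate}
\item[(a)] If $|V|<1$, then $I(V)\ge\frac{1-|V|}4|\nabla v|^2-\frac{C}{1-|V|}|\nabla u_0|^2|v|^2$.
\item[(b)] If $V=\frac12(\varsigma e_3+V')$ with $|V'|<1$, then
$$I(V)\ge\frac14|v_z|^2-\bigg[\frac{\big(b_\varsigma+\frac12|V'-\varsigma e_3||\nabla u_0|\big)^2}{1-|V'|}+\frac94|\nabla u_0|^2\bigg]|v|^2 .$$
\item[(c)] If $b_{+1}=0$ and $\de_zu_0=0$, then $I(e_3)\ge\frac12|v_z|^2$.
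\end{enumerate}
\end{lemma}

\begin{proof}
For $|V|\le1$, the first two terms of $I(V)$ add up to at least $\frac12(1-|V|)|\nabla v|^2$, and the last term is at least $-\frac54|\nabla u_0|^2|v|^2$. This and Young's inequality give (a).

In (b) we may take $\varsigma=1$, by changing the signs of $u$ and $u_0$. Set
$$a:=\de_xu_0,\quad b:=\de_yu_0-u_0\times a,\quad Y:=v_y-u\times v_x,\quad\delta^2:=|Y|^2+(u\cdot v_x)^2 .$$
Then
\begin{align}
\tfrac12|\nabla v|^2-\tfrac12u\cdot\M B_{e_3}(v,v)&=\tfrac12|v_z|^2+\tfrac12\delta^2,\label{id1}\\
v\cdot\M B_{e_3}(u_0,v)&=-Y\cdot(a\times v)-(u\cdot v_x)(a\cdot v)+b\cdot(v\times v_x).\label{id2}
\end{align}
The first identity is immediate. For the second, use $u\cdot a=v\cdot a$ to write
\begin{align*}
v\cdot(a\times v_y)&=-Y\cdot(a\times v)-(a\cdot v)(v\cdot v_x)+(u\cdot v)(a\cdot v_x),\\
v\cdot(v_x\times(u_0\times a))&=(u_0\cdot v)(a\cdot v_x)-(a\cdot v)(u_0\cdot v_x),
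\end{align*}
and add these, noting that $(u+u_0)\cdot v=0$. By \eqref{id2},
$$|v\cdot\M B_{e_3}(u_0,v)|\le|a||v|\delta+|b||v||\nabla v|.$$
Since $I$ is affine in $V$, it follows that
\begin{align*}
I(V)\ge{}&\tfrac14|v_z|^2+\tfrac14\delta^2+\tfrac14(1-|V'|)|\nabla v|^2-|\nabla u_0||v|\delta\\
&-\big(|b|+\tfrac12|V'-e_3||\nabla u_0|\big)|v||\nabla v|-\tfrac54|\nabla u_0|^2|v|^2,
\end{align*}
and Young's inequality gives (b).

In case (c) the last term of $I(e_3)$ is $\frac12|a|^2|v|^2$, so $I(e_3)\ge\frac12|v_z|^2+\frac12(\delta-|a||v|)^2$.
\end{proof}

To prove that $T_0$ is the unique minimizer it suffices to show that $\int_BI(\nabla\xi)>0$ whenever $v\ne0$. Indeed, if $v=0$ then $\de L=\de L_0$, and a segment is the unique mass minimizer for its boundary.

\begin{prop}\label{small}
Assume that $|\nabla u_0|\le\Lambda$ and $b_\varsigma\le Kr$ in $B_1$, where
$$8\big(K+\tfrac\Lambda4\big)^2+\tfrac94\Lambda^2<\tfrac{\pi^2}{16}.$$
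Then $T_0$ is the unique minimizer in $B_1$.
\end{prop}

\begin{proof}
Take $\xi=\varsigma z(1-r^2/8)$. Then $\nabla\xi=\frac12(\varsigma e_3+V')$ with $V'=\varsigma\nabla\big(z(1-r^2/4)\big)$. In $B_1$,
\begin{equation}\label{Vprime}
|V'-\varsigma e_3|^2=\frac{r^4}{16}+\frac{z^2r^2}4\le\frac{r^2}4,\qquad|V'|^2=1-\frac{r^2}2+|V'-\varsigma e_3|^2\le1-\frac{r^2}4 .
\end{equation}
Hence $1-|V'|\ge r^2/8$, and the bracket in Lemma \ref{point} (b) is at most $8(K+\Lambda/4)^2+\frac94\Lambda^2$. We conclude with Lemma \ref{basic} and the Poincar\'e inequality $\int_{B_1}|v_z|^2\ge\frac{\pi^2}4\int_{B_1}|v|^2$.
\end{proof}

\subsection*{The energy estimates}

\noindent\emph{Proof of (i).} For $u_0$ as in \eqref{T0} and $r\le1$ we have $|\de_xu_0|=|\de_yu_0|\le2n\alpha r$, because $n\ge2$. So we can take $\Lambda=2\sqrt2\,n\alpha$ and $K=4n\alpha$, for either sign $\varsigma$. The left-hand side in Proposition \ref{small} is then at most $196(n\alpha)^2\le196/324<\pi^2/16$. \hfill$\square$

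\medskip

By scaling, the problem with parameter $\alpha$ in $B_1$ is the problem with parameter $1$ in $B_{\alpha^{1/n}}$. Minimality and uniqueness pass to smaller balls. For (ii) and (iii) it therefore suffices to consider $u_0=\Pi^{-1}(w^n)$ in $B=B_\beta$. Note that $\beta_*$ is the root of $4\beta\sqrt{\beta^2-1}=1$, and that $|\nabla u_0|\le Cnr^{n-1}$.

\medskip

\noindent\emph{Proof of (ii).} Fix $\eta>0$ so small that
\begin{equation}\label{eta}
4\beta\sqrt{\beta^2-(1-2\eta)^2}\le(1-3\eta)^2 ,
\end{equation}
and define on $\overline B$
$$\xi:=\begin{cases}-z(1-r^2/8)&\text{if }r\le\eta,\\ z\big(1-(1-\eta-r)^2/8\big)&\text{if }1-2\eta\le r\le1-\eta,\\ z&\text{if }r\ge1-\eta .\end{cases}$$
On the cylinders $r=\eta$ and $r=1-2\eta$ this function equals $-(1-\eta^2/8)z$ and $(1-\eta^2/8)z$ respectively. If $z$ and $z'$ are the heights of two points of $\overline B$, one on each cylinder, then \eqref{eta} gives $(z+z')^2\le(1-3\eta)^2+(z-z')^2$. So $\xi$ has Lipschitz constant $1-\eta^2/8$ on the union of the two cylinders. We extend it to the region between them with the same constant.

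We now apply Lemma \ref{point} in each region, with constants depending only on $\beta$ and $\eta$.
\begin{itemize}
\item In $r<\eta$ we use (b) with $\varsigma=-1$. Since $|z|\le1.03$, the computation \eqref{Vprime} gives $1-|V'|\ge cr^2$ and $|V'+e_3|\le r$. The bracket is at most $C|\nabla u_0|^2/r^2\le Cn^2\eta^{2n-4}$.
\item In $\eta<r<1-2\eta$ we use (a).
\item In $1-2\eta<r<1-\eta$ we use (b) with $\varsigma=1$, and \eqref{Vprime} with $1-\eta-r$ in place of $r$. Since $b_{+1}=0$, the bracket is at most $C|\nabla u_0|^2$.
\item In $r>1-\eta$ we use (c).
\end{itemize}
Altogether $\xi$ is $1$-Lipschitz and $I(\nabla\xi)\ge c|v_z|^2-Cn^2(1-\eta)^{2n-4}|v|^2$ in $B$. For large $n$ we conclude by Lemma \ref{basic} and the Poincar\'e inequality. \hfill$\square$

\medskip

\noindent\emph{Proof of (iii).} Put $h:=\sqrt{\beta^2-1}$. The planar measure $\mu_n:=\frac12|\nabla u_0|^2dxdy$ gives mass $4\pi n\,t^{2n}/(1+t^{2n})$ to $\{r<t\}$. Hence $\mu_n/(4\pi n)$ concentrates on the unit circle, and
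$$\M D(T_0,\overline B)=8\pi n\,(\beta+h+o(1)).$$
Let $u$ minimize $E$ in $B$ with boundary values $u_0$. Since $\int_{\de B}|\nabla u_0|^2\le Cn$, \eqref{ext} gives $E(u,B)\le C\sqrt n$. By \cite{su}, $u$ is smooth in $\overline B$ except at finitely many interior points.

Let $L$ be a minimal connection of these points and of the two poles, the latter counted $n$ times, so that $\de L=\de L_0+\frac1{4\pi}\mathrm{div}(\D(u)-\D(u_0))$. Then $u$ and $L$ define a competitor $T$. By the duality formula of \cite{bcl},
$$4\pi\mass(L)=\sup_{\|\nabla\zeta\|_\infty\le1}\bigg\{\int_B(\D(u_0)-\D(u))\cdot\nabla\zeta-4\pi n\big(\zeta(0,0,\beta)-\zeta(0,0,-\beta)\big)\bigg\}.$$
The term with $\D(u)$ is $O(\sqrt n)$, while
$$\int_B\D(u_0)\cdot\nabla\zeta=\int_{r<\beta}\Big(\zeta\big(w,\sqrt{\beta^2-r^2}\big)-\zeta\big(w,-\sqrt{\beta^2-r^2}\big)\Big)d\mu_n .$$
Comparing each value of $\zeta$ with its value at the nearer pole, we get
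$$\M D(T,\overline B)\le8\pi n\big(\sqrt{1+(\beta-h)^2}+o(1)\big).$$
Since $4\beta h>1$, this is less than $\M D(T_0,\overline B)$ for large $n$. \hfill$\square$

\section{Proof of Theorem \ref{trm2} and Corollary \ref{cor}}

\noindent\emph{Proof of Theorem \ref{trm2}.} Place the given point at the origin. If \eqref{CR} holds, the map $p\mapsto u_0(\rho p)$ satisfies the bounds of Proposition \ref{small} with $\Lambda\le C\rho$ and $K\le C\rho^2$. So $T_0$ is the unique minimizer in $B_\rho$ for small $\rho$.

Conversely, assume that the vector $b$ from the proof of Lemma \ref{point} does not vanish at $0$. Let $B$ be any small ball centred at $0$ and choose a smooth $R:\overline B\to SO(3)$ with $Re_3=u_0$. Let $\chi(r)$ be a cut-off function with small support, equal to $1$ near $0$. For a small $d>0$ and a unit complex number $\vartheta$ set
$$k(z):=\ve\vartheta\,(d-|z|)_+,\qquad U:=\Pi^{-1}\big(k(z)\chi(r)/w\big),\qquad u:=RU .$$
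This map is locally Lipschitz except at $(0,0,\pm d)$, and it adds degree one to each slice with $|z|<d$. Lowering the multiplicity from $m$ to $m-1$ on $|z|<d$ therefore gives a competitor $T$. Lemma \ref{basic} holds for it with equality for $\xi=z$.

We have $v=R(U-e_3)$ and $\nabla v=R\nabla U+O(|v|)$, and
$$|v|+r|\nabla_{x,y}U|\le\frac{C|k|}{r+|k|},\qquad|U_z|\le\frac{C\ve}{r+|k|}\,\mathbf 1_{\{|z|<d\}} .$$
Moreover $U_y-U\times U_x$ vanishes where $\chi=1$ and is $O(\ve)$ elsewhere. Hence
$$\int_B\big(|v|^2+|v_z|^2+\delta^2+r|v||U_x|\big)=O(\ve^2|\log\ve|).$$
Let $b_0(z)\in e_3^\perp\cong\mathbb C$ be the value of $R^{-1}b$ on the axis. By \eqref{id1} and \eqref{id2},
$$\int_BI(e_3)=-\int b_0(z)\cdot\bigg(\int(U-e_3)\times U_x\,dxdy\bigg)dz+O(\ve^2|\log\ve|).$$
Where $\chi\neq1$ we have $U=e_3+2k\chi/w+O(\ve^2)$ in $C^1$, so the inner integral equals
$$\int(U\times U_x-U_y)\,dxdy=\int2ik\,\frac{\chi'(r)}r\,dxdy+O(\ve^2)=-4\pi ik+O(\ve^2).$$
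Thus
$$\M D(T,\overline B)-\M D(T_0,\overline B)=4\pi\ve\,(i\vartheta)\cdot\int(d-|z|)_+b_0(z)\,dz+O(\ve^2|\log\ve|).$$
For small $d$ the last integral is not zero. The difference is then negative for a suitable $\vartheta$ and small $\ve$. \hfill$\square$

\medskip

\noindent\emph{Proof of Corollary \ref{cor}.} We argue as in \cite[Section 3]{mar}. Let $u=\tilde u_0$ outside $B_1$. By \cite{gms} there is a Cartesian current $S=\M G(u)+L\times\cur{S^2}$ with $\mass(L)=\Sigma(u)$ and with no boundary of $L$ on $\de B_2$. Since $\de L$ is supported in the convex set $\overline B_1$, by projecting we may assume that $L$ is too. The corresponding current for $\tilde u_0$ is $S_0=\M G(\tilde u_0)-n\cur{\ell\cap B_1}\times\cur{S^2}$. Then $T:=T_0+S-S_0$ is a competitor for $T_0$ in $B_1$, and
$$F(u)-F(\tilde u_0)=\M D(T,\overline B_1)-\M D(T_0,\overline B_1).$$
By Theorem \ref{trm1} this is positive unless $u=\tilde u_0$. \hfill$\square$

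\section{Proof of Theorem \ref{trm4}}

\subsection*{Strategy of the proof}

The boundary data will equal a constant $N\in S^2$, except for two small bubbles at the ends of a geodesic arc of $\de\Omega$ that bends away from $\Omega$. A minimizer with $\Sigma=0$ must join the two bubbles by a thin tube, whose tension presses it against the boundary. We show that the tube collapses. If a suitable excess per unit length is $\sigma$, then the tube lies at height $O(\sigma)$ and has width $O(\sigma^{3/2})$. This superlinear gain lets us pass from each scale to the next. In the limit the energy has positive one-dimensional density on a set of positive length, which is impossible for an $H^1$ map.

\subsection*{Some preliminary lemmas}

Let $\nu$ be the inner normal to $\de\Omega$. Since $\Omega$ is connected and not convex, there is a unit speed geodesic $\bar\gamma$ of $\de\Omega$ with $\bar\gamma''(0)\cdot\nu<0$. Put $p_0:=\bar\gamma(0)$ and $e_0:=\bar\gamma'(0)$. We only consider unit speed geodesics $\gamma$ of $\de\Omega$ whose initial data lie in a small fixed neighbourhood of $(p_0,e_0)$, and scales $\rho\le\rho_*$ with $\rho_*$ small. In particular $\gamma'\cdot e_0\ge\frac12$ and $\kappa:=-\gamma''\cdot\nu\ge c$. From now on constants depend only on $\Omega$ and $\bar\gamma$.

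Each $\gamma$ has positively oriented Fermi coordinates $(y_1,y_2,s)$. Here $(y_1,s)$ are Fermi coordinates along $\gamma$ in $\de\Omega$, and $y_2=t$ is the distance from $\de\Omega$. In these coordinates the Euclidean metric is $\mathrm{Id}+O(t+|y|^2)$, and
\begin{equation}\label{grads}
|\nabla s|^2=1-2\kappa(s)t+O(|y|^2).
\end{equation}
Set
$$D_\rho^+:=\{|y|<\rho,\ t>0\},\qquad Q_\rho(\gamma):=D^+_\rho\times(-\rho,\rho),\qquad W:=t+|y|^2/\rho^2 .$$
Let $J:=u\cdot\de_{y_1}u\times\de_{y_2}u$, so that $\D(u)\cdot\nabla s$ times the volume element is $J\,dyds$. With $\nabla_{y,s}$ the coordinate gradient, define
$$\mathfrak e:=\tfrac12|\nabla_{y,s}u|^2-J+W|\nabla_{y,s}u|^2,$$
$$X(\gamma,\rho):=\int_{Q_\rho(\gamma)}\mathfrak e\,dyds,\qquad\Phi(\gamma,\rho):=\frac1{2\rho}\int_{Q_\rho(\gamma)}J\,dyds .$$
Note that $\mathfrak e\ge\frac12|\de_su|^2+W|\nabla_{y,s}u|^2$.

\begin{lemma}\label{calib}
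Let $\xi_{\gamma,\rho}:=s\big(1-\frac{|y|^2}{100\rho^2}\big)$. If $\rho_*$ is small, then on $Q_{2\rho}(\gamma)$
$$|\nabla\xi_{\gamma,\rho}|\le1-cW,\qquad\mathfrak e\le C\big(\tfrac12|\nabla u|^2-\D(u)\cdot\nabla\xi_{\gamma,\rho}\big).$$
\end{lemma}

\begin{proof}
We have
$$|\nabla\xi_{\gamma,\rho}|^2=\Big(1-\frac{|y|^2}{100\rho^2}\Big)^2|\nabla s|^2+\frac{s^2|y|^2}{2500\rho^4}+O\Big(\frac{|y|^2}\rho\Big),$$
so \eqref{grads} gives the first inequality. Hence $\frac12|\nabla u|^2-\D(u)\cdot\nabla\xi_{\gamma,\rho}\ge cW|\nabla u|^2$. In proving the second inequality we may therefore neglect errors of size $W|\nabla u|^2$, and so we may compute with the flat metric of the coordinates. There $V:=\nabla_{y,s}\xi_{\gamma,\rho}$ satisfies $|2V-e_3|\le1+CW$, whence
$$2\big(\tfrac12|\nabla u|^2-\D(u)\cdot V\big)-\big(\tfrac12|\nabla u|^2-J\big)=\tfrac12|\nabla u|^2-\D(u)\cdot(2V-e_3)\ge-CW|\nabla u|^2 .$$
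\end{proof}

\begin{lemma}\label{slice}
There is $\sigma_0>0$ with the following property. Let $f:\overline{D^+_\rho}\to S^2$ be smooth, with Jacobian $J$ and with $f=N$ on $\{t=0\}$. Assume that
$$\Big|\int_{D_\rho^+}J-4\pi\Big|\le2,\qquad\int_{D_\rho^+}\big(\tfrac12|\nabla f|^2-J+W|\nabla f|^2\big)\le\sigma\le\sigma_0 .$$
\begin{enumerate}
\item[(a)] Outside a set of area $C\sigma$, every $q\in S^2$ has exactly one preimage. This preimage lies in $D^+_{\rho/2}$, and $J>0$ there.
\item[(b)] There is $\bar y\in D^+_{\rho/4}$ such that, for $0<\eta\le\frac14$ and $h:=\min\{|y-\bar y|,\eta\rho\}$,
$$\int_{D_\rho^+}\Big(h|\nabla f|^2+\frac{|f-N|^2}h\Big)\le C\Big(\min\{\sigma^{3/2},\rho\sigma\}+\eta\rho\sigma+\frac1{\eta\rho}\int_{D^+_\rho}|f-N|^2\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The energy of $f$ outside $D^+_{\rho/2}$ is at most $C\sigma$. So for some $R\in(\rho/2,\rho)$ the angular derivative satisfies $\int_0^\pi|\de_\theta f|^2d\theta\le C\sigma$ on the half-circle of radius $R$. On that half-circle $|f-N|\le C\sqrt\sigma$. Interpolating radially and projecting onto $S^2$, we extend $f|_{D^+_R}$ to a Lipschitz map $\hat f$ on $\R^2$, equal to $N$ outside $D^+_{2R}$, at an energy cost $C\sigma$. Then $\deg\hat f=1$ and $\frac12\int|\nabla\hat f|^2\le4\pi+C\sigma$.

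Almost every $q$ has an odd number of preimages under $\hat f$, and by the area formula this number has integral at most $4\pi+C\sigma$. The images of $\{|y|\ge\rho/2\}$ under $f$ and $\hat f$ have area at most $C\sigma$. This proves (a).

By (B) there is a M\"obius map $\phi$ with $\int|\nabla(\hat f-\phi)|^2\le C\sigma$. For some $\bar y\in\R^2$ and $\lambda>0$,
$$|\nabla\phi|^2=\frac{8\lambda^2}{(\lambda^2+|y-\bar y|^2)^2}.$$
Since $\hat f$ is constant on $\{t<0\}$, the energy of $\phi$ there is at most $C\sigma$. This forces $\bar y_2>0$ and $\lambda\le C\sqrt\sigma\,\bar y_2$.

The disc $\{|y-\bar y|<\lambda\}$ carries half of the energy of $\phi$. Its intersection with $D^+_{\rho/2}$ therefore carries energy at least $1$ for $f$. On this disc $t\ge\bar y_2/2$ and $|y|\ge|\bar y|/2$, so the bound on $\int W|\nabla f|^2$ gives $\bar y_2\le C\sigma$ and $|\bar y|\le C\rho\sqrt\sigma$. Consequently $\lambda\le C\min\{\sigma^{3/2},\rho\sigma\}$, and
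$$\int h|\nabla f|^2\le2\int|y-\bar y||\nabla\phi|^2+C\eta\rho\sigma\le C(\lambda+\eta\rho\sigma).$$
To bound the remaining term, extend $\psi:=f-N$ by $0$ to $\{t<0\}$. On the disc of centre $\bar y$ and radius $d=\eta\rho$ we have the Hardy inequality
$$\int\frac{|\psi|^2}{|y-\bar y|}\le\frac4d\int|\psi|^2+4\int|y-\bar y||\nabla\psi|^2 .$$
It follows by integrating $|\psi|^2$ against the divergence of $(y-\bar y)\big(\frac1{|y-\bar y|}-\frac1d\big)$. Outside this disc $h=d$. This proves (b).
\end{proof}

\subsection*{The energy estimates}

In this subsection $u$ is a minimizer of $F$ in $H^1_g$ with $\Sigma(u)=0$, and $v:=u-N$. We assume that $g=N$ on the part of $\de\Omega$ under the boxes considered. Given a small $\ve>0$, we call $(\gamma,\rho)$ \emph{good} if
$$X(\gamma,\rho)\le\ve\rho^3,\qquad|\Phi(\gamma,\rho)-4\pi|\le1 .$$
No constant below depends on $\ve$, $\rho$ or $g$.

Since $\Sigma(u)=0$, $u$ is a strong limit of smooth maps of $H^1_g$. All quantities in the next two statements are continuous under this convergence, uniformly in the geodesic. In their proofs we may therefore assume that $u$ is smooth. The price is that the hypotheses hold with $2\ve$ in place of $\ve$ and with $|\Phi-4\pi|\le\frac32$, and that minimality becomes
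\begin{equation}\label{almost}
E(u,\Omega)\le\min_{H^1_g}F+\ve^2\rho^3 .
\end{equation}

\begin{lemma}\label{good}
If $(\gamma,\rho)$ is good and $\ve$ is small, then
$$\int_{Q_\rho(\gamma)}|v|^2\le C\ve\rho^5,\qquad\int_{Q_\rho(\gamma)}|v||\nabla v|\le C\ve\rho^4,\qquad\|v\|^2_{L^3(Q_\rho(\gamma))}\le C\ve\rho^4 .$$
\end{lemma}

\begin{proof}
Let $\sigma(s):=\int_{D^+_\rho}\mathfrak e\,dy$. The Poincar\'e inequality on half-circles gives
$$\int_{D^+_\rho}|v|^2dy\le\int_{D^+_\rho}|y|^2|\nabla_yv|^2dy\le\rho^2\sigma(s).$$
This proves the first estimate, and also $\int_{Q_\rho}|v||\de_sv|\le C\ve\rho^4$.

Let $\chi(y)$ be a cut-off function supported in $\{|y|<\rho\}$ and equal to $1$ on $\{|y|\le\rho/2\}$. The field $\D(u)$ is divergence free and tangent to $\{t=0\}$. Hence $\int\chi J\,dy$ varies with $s$ by at most $C\rho^{-1}\int_{Q_\rho\cap\{|y|>\rho/2\}}|\nabla u|^2\le C\ve\rho^2$. It follows that
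\begin{equation}\label{flux}
\Big|\int_{D^+_\rho}J\,dy-\Phi(\gamma,\rho)\Big|\le C\sigma(s)+C\ve\rho^2\qquad\text{for all }|s|<\rho .
\end{equation}
After decreasing $\sigma_0$, Lemma \ref{slice} therefore applies to every slice with $\sigma(s)\le\sigma_0$. Part (b) with $\eta=\frac14$ gives $\int|v||\nabla_yv|\,dy\le C\rho\,\sigma(s)$ on these slices. On the other slices \eqref{flux} gives $\int|\nabla_yv|^2dy\le C\sigma(s)$, and the same bound follows from the Cauchy--Schwarz inequality. Integrating in $s$ proves the second estimate. The third is the Sobolev inequality for $|v|^2\in W^{1,1}$, which vanishes on $\{t=0\}$.
\end{proof}

\begin{prop}\label{key}
Let $\ve$ be small. Suppose that $(\gamma,\rho)$ is good and
\begin{equation}\label{L2}
\int_{Q_\rho(\gamma)}|v|^2\le\ve^{6/5}\rho^5 .
\end{equation}
Then there is a geodesic $\tilde\gamma$ such that $(\tilde\gamma,\rho/4)$ is good and
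\begin{equation}\label{drift}
e_0\cdot\tilde\gamma(0)=e_0\cdot\gamma(0),\qquad|\tilde\gamma(0)-\gamma(0)|+\rho|\tilde\gamma'(0)-\gamma'(0)|\le C\sqrt\ve\rho^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a box with small trace.} By Fubini's theorem choose $a,R\in(\rho/2,\rho)$ such that
$$\int\mathfrak e\le C\ve\rho^2,\qquad\int|v|^2\le C\ve^{6/5}\rho^4$$
on the two slices $D^+_\rho\times\{\pm a\}$ and on the lateral surface $\{|y|=R\}$. Put $Q:=D^+_R\times(-a,a)$. By \eqref{flux}, Lemma \ref{slice} applies to both slices with $\sigma=C\ve\rho^2$, and gives two centres on $\de Q$. Let $\eta:=\ve^{1/10}$, and let $h$ be the minimum of $\eta\rho$ and the coordinate distance from these centres. On the lateral surface $h=\eta\rho$ and $|\nabla u|^2\le C\mathfrak e$, and on the flat face $v=0$. Hence, with $\nabla_\tau$ the tangential gradient,
\begin{equation}\label{Z}
Z:=\int_{\de Q}\Big(h|\nabla_\tau v|^2+\frac{|v|^2}h\Big)\le C\big(\ve^{3/2}+\eta\ve+\eta^{-1}\ve^{6/5}\big)\rho^3\le C\ve^{11/10}\rho^3 .
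\end{equation}

The box $Q$ is bi-Lipschitz equivalent to a ball of radius $\rho$, with uniform constants. On that ball we extend $v$ along radii, multiplying it by $(1-d/h)_+$, where $d$ is the distance from the boundary. Since $h$ is Lipschitz, this extension has energy at most $CZ$. By (A) there is $\tilde u\in H^1_g$ with
$$\tilde u=u\text{ outside }Q,\qquad E(\tilde u,Q)\le CZ .$$

\emph{Step 2: the flux through $\de Q$.} For $q\in S^2$ with $q\cdot N\le0$ there is a $1$-form $\theta_q$ on $S^2\setminus\{q\}$ with
$$d\theta_q=\omega-4\pi\delta_q,\qquad|\theta_q(p)|\le C\,\frac{|p-N|}{|p-q|}.$$
Indeed, take the primitive of $\omega$ that is rotationally symmetric about $q$ and smooth at $-q$, and subtract the differential of a linear function so that it vanishes at $N$.

The image of the lateral surface has area at most $C\ve\rho^2$. So by Lemma \ref{slice} (a), all $q$ outside a set of area $C\ve\rho^2$ have exactly two preimages $P_\pm\in\de Q$. They lie on the faces $s=\pm a$ and have signs $\pm$. By the area formula, the integral of $W(P_\pm)$ over these $q$ is at most $C\ve\rho^2$. By Fubini's theorem, the integral of $\int_{\de Q}|u^*\theta_q|$ over $q$ is at most $C\int_{\de Q}|v||\nabla_\tau v|\le CZ$. We can thus fix $q$ with
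\begin{equation}\label{P}
t(P_\pm)\le C\ve\rho^2,\qquad|y(P_\pm)|\le C\sqrt\ve\rho^2,\qquad\int_{\de Q}|u^*\theta_q|\le CZ .
\end{equation}
For Lipschitz $\zeta$ we have $\int_Q\D(u)\cdot\nabla\zeta=\int_{\de Q}\zeta\,u^*\omega$. Stokes' theorem on $\de Q$ then yields
\begin{equation}\label{dipole}
\Big|\int_Q\D(u)\cdot\nabla\zeta-4\pi\big(\zeta(P_+)-\zeta(P_-)\big)\Big|\le CZ\|\nabla\zeta\|_\infty .
\end{equation}

\emph{Step 3: comparison.} Let $d_\Omega$ be the intrinsic distance in $\overline\Omega$. By \eqref{Sigma}, the identity $\Sigma(u)=0$ and \eqref{dipole},
$$4\pi\Sigma(\tilde u)=\sup_{\|\nabla\zeta\|_\infty\le1}\int_Q(\D(\tilde u)-\D(u))\cdot\nabla\zeta\le4\pi d_\Omega(P_+,P_-)+CZ .$$
So \eqref{almost} and \eqref{Z} give
\begin{equation}\label{upper}
E(u,Q)\le4\pi d_\Omega(P_+,P_-)+C\ve^{11/10}\rho^3 .
\end{equation}

Let $\tilde\gamma$ be the geodesic that extends the short arc joining the projections of $P_-$ and $P_+$ onto $\de\Omega$. By \eqref{P} and the smooth dependence of short geodesics on their endpoints, it can be parametrized so that \eqref{drift} holds. For small $\ve$ we have $Q_{\rho/4}(\tilde\gamma)\subset Q\subset Q_{2\rho}(\tilde\gamma)$.

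In the coordinates of $\tilde\gamma$ we have $P_\pm=(0,t_\pm,s_\pm)$, with $t_\pm\le C\ve\rho^2$ and $s_\pm=\pm a+O(\sqrt\ve\rho^2)$. Join $P_-$ to $P_+$ by the path in $\{y_1=0\}$ that descends linearly to $t=0$ over an $s$-interval of length $\sqrt\ve\rho$, follows $\tilde\gamma$, and rises in the same way. On the two ramps the length element is at most $(1+C\ve\rho^2)ds$. Writing $\tilde\xi:=\xi_{\tilde\gamma,\rho}$, we obtain
$$d_\Omega(P_+,P_-)\le s_+-s_-+C\ve^{3/2}\rho^3,\qquad\tilde\xi(P_+)-\tilde\xi(P_-)\ge s_+-s_--C\ve^2\rho^3 .$$
Together with \eqref{upper}, and \eqref{dipole} for $\zeta=\tilde\xi$, this gives
$$\int_Q\big(\tfrac12|\nabla u|^2-\D(u)\cdot\nabla\tilde\xi\big)\le C\ve^{11/10}\rho^3 .$$
By Lemma \ref{calib}, $X(\tilde\gamma,\rho/4)\le C\ve^{11/10}\rho^3\le\frac12\ve(\rho/4)^3$ for small $\ve$.

\emph{Step 4: the new flux.} Apply \eqref{dipole} with $\zeta$ equal to the coordinate $s$ of $\tilde\gamma$, truncated at $\pm\rho/4$. Then $\zeta(P_\pm)=\pm\rho/4$. The integral $\int_Q\D(u)\cdot\nabla\zeta$ differs from $\frac\rho2\Phi(\tilde\gamma,\rho/4)$ by an integral over a subset of $Q\cap\{|y|\ge\rho/5\}$, where the energy is at most $C\ve\rho^3$. Hence $|\Phi(\tilde\gamma,\rho/4)-4\pi|\le C\ve\rho^2\le\frac12$.
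\end{proof}

\subsection*{Conclusion}

Fix $\ve$ small, then a small $l\le\rho_*/100$, and put $\rho_0:=l/10$ and $A_\pm:=\bar\gamma(\pm l)$. Let $g_j$ equal $N$ outside the two discs of $\de\Omega$ with centres $A_\pm$ and radius $1/j$. On these discs let it be a rescaled copy of a fixed smooth map of degree $\pm1$ that equals $N$ near the boundary circle. Then $g_j$ is smooth, has degree zero, and satisfies
\begin{equation}\label{gj}
\int_{\de\Omega}\zeta\,g_j^*\omega=4\pi\big(\zeta(A_+)-\zeta(A_-)\big)+O\big(\|\nabla\zeta\|_\infty/j\big).
\end{equation}
By \eqref{ext}, $g_j$ has an extension with energy at most $C/j$. So \eqref{Sigma} and \eqref{gj} give
$$\min_{H^1_{g_j}}F\le8\pi l+C/j .$$
We claim that $g=g_j$ proves the theorem for all large $j$. If not, then along a subsequence there are minimizers $u_j$ with $\Sigma(u_j)=0$. For these maps $\int_\Omega\D(u_j)\cdot\nabla\zeta$ equals the left-hand side of \eqref{gj}.

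\medskip

\noindent\emph{Step 1: the first scale.} Let $\psi(p):=\frac12(10l-|p-p_0|)_+$ and
$$\xi:=\max\big\{-\psi,\min\{\psi,\xi_{\bar\gamma,\rho_*}\}\big\},$$
with $\xi=0$ where $\psi=0$. Then $\xi=\xi_{\bar\gamma,\rho_*}$ on $Q_{2l}(\bar\gamma)$, $\xi(A_\pm)=\pm l$, and $|\nabla\xi|<1$ almost everywhere. Therefore
\begin{equation}\label{start}
\int_\Omega\tfrac12(1-|\nabla\xi|)|\nabla u_j|^2\le\int_\Omega\big(\tfrac12|\nabla u_j|^2-\D(u_j)\cdot\nabla\xi\big)\to0 .
\end{equation}
It follows that $v_j:=u_j-N\to0$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$.

For $|a|\le l/2$ let $\gamma_0:=\bar\gamma(a+\cdot)$. By \eqref{start} and Lemma \ref{calib}, $X(\gamma_0,\rho_0)\to0$. Next use \eqref{gj} with $\zeta$ equal to $s-a$ truncated at $\pm\rho_0$, multiplied by a cut-off function equal to $1$ on $B_{10l}(p_0)$ and supported in $B_{20l}(p_0)$. Outside $Q_{\rho_0}(\gamma_0)$, $\nabla\zeta$ is supported where $|\nabla\xi|$ is bounded away from $1$, and there the energy tends to $0$ by \eqref{start}. Hence $\Phi(\gamma_0,\rho_0)\to4\pi$. These limits are uniform in $a$.

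Let $H_j$ be the harmonic extension of $N\times g_j$. By the Poisson formula, $\sup_{Q_{\rho_0}(\gamma_0)}|H_j|/t\to0$. We now fix a large $j$ and drop the index. For every $|a|\le l/2$, the pair $(\gamma_0,\rho_0)$ is then good and satisfies \eqref{L2}, and
\begin{equation}\label{init}
\sup_{Q_{\rho_0}(\gamma_0)}\frac{|H|}t+\rho_0^{-3}\int_\Omega|v||\nabla v|\le\ve\rho_0 .
\end{equation}

\noindent\emph{Step 2: iteration.} Fix $a$ and set $\rho_k:=4^{-k}\rho_0$. Suppose that Proposition \ref{key} has been applied $k\ge1$ times, giving good pairs $(\gamma_i,\rho_i)$ for $i\le k$. By \eqref{drift} the geodesics stay in our fixed neighbourhood. The boxes $Q_i:=Q_{\rho_i}(\gamma_i)$ are nested, and $Q_{i+1}$ has distance at least $c\rho_i$ from $\Omega\setminus Q_i$. To continue we must verify \eqref{L2} for $Q_k$.

Since $u$ is weakly harmonic, $\mathrm{div}(u\times\nabla u)=0$, that is
$$\Delta(N\times v)=-\mathrm{div}(v\times\nabla v).$$
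The Green function $G$ of $\Omega$ satisfies (see \cite{gw})
$$|\nabla_{p'}G(p,p')|\le C\min\Big\{\frac1{|p-p'|^2},\frac{\mathrm{dist}(p,\de\Omega)}{|p-p'|^3}\Big\}.$$
We represent $N\times v-H$ by means of $G$, and split $\Omega$ into $Q_{k-1}$, the sets $Q_i\setminus Q_{i+1}$ with $i\le k-2$, and $\Omega\setminus Q_0$. Using Lemma \ref{good} and \eqref{init}, we find
\begin{align*}
\int_{Q_k}|N\times v|&\le C\rho_k\int_{Q_{k-1}}|v||\nabla v|+C\rho_k^4\sum_{i\le k-2}\rho_i^{-3}\int_{Q_i}|v||\nabla v|+C\ve\rho_0\rho_k^4\\
&\le C\ve\rho_k^4\sum_{i\le k}\rho_i\le C\ve\rho_k^4 .
\end{align*}
Since $|v|\le|N\times v|+\frac12|v|^2$, Lemma \ref{good} gives $\int_{Q_k}|v|\le C\ve\rho_k^4$, and then
$$\int_{Q_k}|v|^2\le\|v\|_{L^1(Q_k)}^{1/2}\|v\|_{L^3(Q_k)}^{3/2}\le C\ve^{5/4}\rho_k^5 .$$
The constant does not depend on $k$. For $\ve$ small this is \eqref{L2}, so the iteration never stops.

\medskip

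\noindent\emph{Step 3: contradiction.} By \eqref{drift} the points $\gamma_k(0)$ converge to a point $p(a)$ with
$$e_0\cdot p(a)=e_0\cdot\bar\gamma(a),\qquad Q_k\subset B_{C\rho_k}(p(a)).$$
Since $\Phi(\gamma_k,\rho_k)\ge4\pi-1$, we have $E(u,Q_k)\ge c\rho_k$. Therefore
$$\limsup_{\rho\to0}\frac1\rho\int_{\Omega\cap B_\rho(p(a))}|\nabla u|^2>0\qquad\text{for all }|a|\le l/2 .$$
The set of the points $p(a)$ projects onto a non-trivial interval, so it is not $\M H^1$-negligible. But $|\nabla u|^2\in L^1(\Omega)$, so the upper limit above vanishes at $\M H^1$-almost every point of $\R^3$ \cite[Section 2.4.3]{eg}. This contradiction proves that $\Sigma(u)>0$ for every minimizer.

Finally, continuous maps have $\Sigma=0$, and a continuous map attaining the infimum of $E$ on $H^1_g\cap C^0(\overline\Omega)$ would minimize $F$. This gives the last two assertions of the theorem. \hfill$\square$

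\end{document}
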